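\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\sech}{\mathop{\mathrm{sech}}\nolimits}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cp}{\mathbb{C}_+}
\newcommand{\LL}{\mathcal{L}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title[Optimal prediction of KdV splitting]{On optimal prediction of the splitting of a KdV initial datum from its conserved quantities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A localized initial datum for the Korteweg--de Vries equation breaks up into solitons and radiation. For every $n$ we find exactly which sets of solitons are compatible with the first $n$ conserved quantities, and we determine, up to a factor independent of $n$, how accurately these quantities fix each amplitude. Whenever this uncertainty tends to zero, an explicit algebraic system eventually gives the exact number of solitons and brackets their amplitudes with the optimal order of error. This happens for quasi-analytic data; for analytic data we find the sharp rate. For compactly supported data the uncertainty never tends to zero.
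\vspace{1mm}

\noindent\textbf{Keywords:} Korteweg--de Vries equation, soliton, conservation laws, moment problem, Pad\'e approximation.

\noindent\textbf{MSC[2020]:} 35Q53, 34L15, 44A60, 41A21.
\end{abstract}

\maketitle

\section{Introduction}

The long-time behavior of a rapidly decaying solution of the KdV equation
\[
u_t=2uu_x+u_{xxx},\qquad u(x,0)=q(x),
\]
is governed by finitely many solitons $6a_l^2\sech^2(a_l(x-x_l)+4a_l^3t)$, where $a_1>\dots>a_N>0$; see \cite{Tanaka}. The numbers $-a_l^2$ are the eigenvalues of $-d^2/dx^2+V$ with $V=-q/3$. We ask what can be learned about $N$ and $a_l$ from the polynomial conserved quantities
\[
p_1=\frac1{12}\int q\,dx,\quad p_2=\frac1{48}\int q^2dx,\quad p_3=\frac5{1728}\int(2q^3-3q_x^2)\,dx,\ \dots,
\]
normalized so that $p_j=a^{2j-1}$ on a soliton with parameter $a$.

The idea of finding amplitudes from conservation laws by neglecting the tail goes back to Berezin, Karpman and Sokolov \cite{BK,KS}; for early bounds on $N$ see \cite{Segur}. Samokhin \cite{Sam} looks for positive solutions of the system
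\begin{equation}\label{sys}
z_1^{2j-1}+\dots+z_n^{2j-1}=p_j,\qquad j=1,\dots,n,
\end{equation}
and accounts for the tail by the necessary conditions
\begin{equation}\label{alt}
(-1)^j\Big(p_j-\sum_l a_l^{2j-1}\Big)\ge0,\qquad N\ge\sqrt{p_1^3/p_2}\quad(p_1\ge0).
\end{equation}
The signs are argued heuristically there; they follow from the trace formulas of Zakharov and Faddeev \cite{ZF}. Laurens \cite{Lau} used these formulas to characterize multisolitons as constrained minimizers of the conserved quantities, and noted the link with the moment problem. For potentials without solitons, that moment problem is used in \cite{LS,ALS} to reconstruct the transmission probability.

We treat data that produce both solitons and a tail. The main idea is to solve \eqref{sys} with more unknowns than solitons, and in complex numbers. The roots in the left half-plane then imitate the tail, and those in the right half-plane approximate the solitons. The results are as follows.
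\begin{itemize}
\item Conditions \eqref{alt} are replaced, for every $n$, by a necessary and sufficient one (Theorem \ref{domain}).
\item The number of roots of \eqref{sys} in the right half-plane is read off from a Hankel matrix and is at most $N$ (Theorem \ref{count}).
\item For every datum with a tail, the uncertainty that $p_1,\dots,p_n$ leave in $a_l$ is comparable to a Christoffel function $\Lambda_n(a_l)$ of the tail (Theorem \ref{best}).
\item Whenever $\Lambda_n\to0$, the count is eventually exact and the roots bracket $a_l$ with error $O(\Lambda_n(a_l))$ (Theorem \ref{conv}).
\item This is so for quasi-analytic data and never for compactly supported ones. For data analytic in $|\Im x|<h$ the error is $O(n^{-8ha_l/\pi})$, and the constant $8/\pi$ is sharp (Theorem \ref{classes} and Section \ref{PT}).
\end{itemize}

Several tools are borrowed. Odd power sum systems were solved by Pad\'e approximation in \cite{CC}. Counting negative squares of Hankel forms belongs to the theory of Krein and Langer \cite{KL}. Convergence of Pad\'e approximants for Stieltjes functions with a rational perturbation was studied by Rakhmanov \cite{Rak} and L\'opez \cite{Lop}. We prove the versions we need, with the error bound required for optimality.

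Unless stated otherwise, data are real Schwartz functions. We put $a_l=0$ for $l>N$. Constants $C,c>0$ may depend on $q$ but not on $n$, and $A\asymp B$ means $cB\le A\le CB$.

\section{Conservation laws}

\subsection{The measure of the tail}

We recall some scattering theory \cite{DT,Mar,ZF}; see also \cite[\S\S1--2]{Lau}. The transmission coefficient $T(k)$ of $V$ is meromorphic in the upper half-plane $\Cp$, is smooth up to $\R$, and tends to $1$ at infinity. On $\R$ it can vanish only at $k=0$, and only to first order. The reflection coefficient $R$ decays rapidly, and $|T|^2+|R|^2=1$. Thus
\[
d\mu(k)=-\frac1{2\pi}\log|T(k)|\,dk=\frac1{4\pi}\log\big(1+|R/T|^2\big)\,dk
\]
is an even positive measure with finite moments. It vanishes only for multisolitons, which are real analytic. If $\mu\ne0$ we say that $q$ \emph{has a tail}. One has
\begin{gather}
T(z)=\prod_{l=1}^N\frac{z+ia_l}{z-ia_l}\,\exp\Big(2i\int\frac{d\mu(k)}{k-z}\Big),\nonumber\\
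\int k^{2j}d\mu=m_j:=\frac{(-1)^j}{2j+1}\Big(\sum_la_l^{2j+1}-p_{j+1}\Big),\qquad j\ge0.\label{trace}
\end{gather}
Hence, as $z\to i\infty$,
\begin{equation}\label{That}
T(z)\sim\widehat T(z):=\exp\Big(2\sum_{j\ge1}\frac{p_j}{2j-1}\Big(\frac iz\Big)^{2j-1}\Big).
\end{equation}
Finally, $p_1=-\frac14\int V\,dx$, and for $j\ge1$
\begin{equation}\label{quad}
p_{j+1}=(-1)^{j+1}\frac{2j+1}{4^{j+1}}\int\big((V^{(j-1)})^2+\dots\big)\,dx,
\end{equation}
where the dots are monomials of degree at least three in $V$ and its derivatives.

\subsection{The admissible domain}

For a sequence $x=(x_0,x_1,\dots)$ let $H_n(x)$ be the $n\times n$ Hankel matrix of $x_0,0,x_1,0,\dots,0,x_{n-1}$.

\begin{theorem}\label{domain}
Let $n\ge1$, $p_1,\dots,p_n\in\R$, $N\ge0$ and $a_1>\dots>a_N>0$. Define $m_0,\dots,m_{n-1}$ by the right side of \eqref{trace}. A nonzero $q\in C_c^\infty(\R)$ with these conserved quantities and exactly these solitons exists if and only if $H_n(m)$ is positive definite.
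\end{theorem}

\begin{proof}
Such a $q$ is not analytic, so $\mu\ne0$, and $H_n(m)$ is the Gram matrix of $1,k,\dots,k^{n-1}$ in $L^2(\mu)$. This proves necessity.

Let $H_n(m)>0$. The matrix stays positive definite if we subtract the even moments of small masses at $n$ distinct positive points. A positive definite Hankel matrix is the moment matrix of a finitely supported measure \cite{Akh}. Therefore
\[
m_j=\sum_{r=1}^d\omega_rk_r^{2j}\quad(j<n)
\]
with $d\ge n$, $\omega_r>0$ and distinct $k_r\ge0$. Fix $\theta\in C_c^\infty(-1,1)$ with $0\le\theta\le1$, $\theta=1$ near $0$ and $\int\theta^2=1$. For large $L$ put
\begin{align*}
v(x)&=L^{-1/2}\theta(x/L)\sum_r\sqrt{8\omega_r}\,\cos(2k_rx+\pi/4),\\
q_L(x)&=-3(v'+v^2)+\sum_{l=1}^N\theta(x/L-3l)\,6a_l^2\sech^2\big(a_l(x-3lL)\big).
\end{align*}
(Wave packets are also used in \cite{Lau}; the Miura form $v'+v^2$ keeps ours from creating solitons.) The $N+1$ summands are supported in disjoint intervals.

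The datum $q_L$ has at most $N$ solitons; cf.\ \cite{AKM}. Indeed, cutting the line between the supports by Neumann conditions does not decrease the number of negative eigenvalues. A test function on one piece extends to $\R$ with arbitrarily little additional kinetic energy. So each piece has no more negative eigenvalues than its summand has on $\R$. The first summand has none, since its quadratic form is $\int(\psi'-v\psi)^2$. Each other summand has at most one, by comparison with the uncut soliton. On the other hand, the functions $\sech(a_l(x-3lL))$ are approximate eigenfunctions. Hence for large $L$ there are exactly $N$ solitons, and $a_l(q_L)\to a_l$.

All derivatives of $v$ are $O(L^{-1/2})$, and $\int(v^{(j)})^2\to4^{j+1}\sum_r\omega_rk_r^{2j}$. The $p_j$ are additive over disjoint supports, so \eqref{quad} gives
\[
p_{j+1}(q_L)\to\sum_la_l^{2j+1}+(-1)^{j+1}(2j+1)\sum_r\omega_rk_r^{2j}=p_{j+1}.
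\]
Now let $(a_1,\dots,a_N,\omega_1,\dots,\omega_n)$ vary in a small closed ball about its initial value. The continuous maps sending it to
\[
(a_1(q_L),\dots,a_N(q_L),p_1(q_L),\dots,p_n(q_L))
\]
converge uniformly. The Jacobian of the limit is a nonzero multiple of the Vandermonde determinant of $k_1^2,\dots,k_n^2$. By stability of the Brouwer degree, the prescribed value is attained exactly when $L$ is large.
\end{proof}

The alternating inequalities \eqref{alt} express only the signs of the diagonal of $H_n(m)$. The first further condition is
\[
9\Big(\sum a_l-p_1\Big)\Big(\sum a_l^5-p_3\Big)>5\Big(p_2-\sum a_l^3\Big)^2 .
\]
Positive definiteness survives the addition of a small soliton. So finitely many conserved quantities of a nonzero $q\in C_c^\infty$ never bound $N$ from above, and only lower bounds can be sought.

\subsection{Number of solitons}

Define polynomials $c_j$ in $p_1,\dots,p_{j+1}$ by the formal identity
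\[
\tanh\Big(\sum_{j\ge1}\frac{p_j\,w^{2j-1}}{2j-1}\Big)=\sum_{j\ge0}(-1)^jc_jw^{2j+1},
\]
and let $\nu_n$ be the number of positive eigenvalues of $H_n(c)$.

\begin{theorem}\label{count}
For every datum, $\nu_1\le\nu_2\le\dots\le N$. If $\det H_n(c)\ne0$, then \eqref{sys} has exactly one complex solution up to order. It is invariant under conjugation, $\nu_n$ of the $z_l$ have positive real part, and the others have negative real part.
\end{theorem}

For $|\alpha|=1$, $\alpha\ne1$, the map
\[
\Phi_\alpha(\zeta)=i\,\frac{\alpha+\zeta}{\alpha-\zeta}-i\,\frac{\alpha+1}{\alpha-1}
\]
sends the unit disc onto $\Cp$ and $1$ to $0$. By Sard's theorem we may choose $\alpha$ so that $T'\ne0$ at all solutions of $T=\alpha$ in $\overline{\Cp}$. There are then finitely many solutions. Let $\xi_1,\dots,\xi_d$ be the distinct points among them and their conjugates, and put $F=\Phi_\alpha(T)$.

\begin{lemma}\label{rep}
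We have $F(z)=\LL\big(\frac1{k-z}\big)$, where
\[
\LL(f)=\int f\,d\sigma+\sum_{r=1}^d\gamma_rf(\xi_r),\qquad d\sigma=\frac{1-|T|^2}{\pi|\alpha-T|^2}\,dk,
\]
$\gamma_r\ne0$, and conjugate points have conjugate weights. The form $\sum\gamma_rP(\xi_r)^2$ on real polynomials has exactly $N$ negative squares. The same holds for any rational function $T$ with $N$ poles in $\Cp$, $|T|=1$ on $\R$ and $T(\infty)=1$.
\end{lemma}

\begin{proof}
Let $\gamma_r/(\xi_r-z)$ be the principal part of $F$ at $\xi_r\in\overline{\Cp}$. On $\R$ we have $\Im F=\pi\sigma'\ge0$, so $\gamma_r$ is real if $\xi_r$ is real. Subtract the principal parts and the conjugates of the nonreal ones. The remainder is holomorphic in $\Cp$, is continuous in $\overline{\Cp}$, vanishes at infinity, and has imaginary part $\pi\sigma'$ on $\R$. This gives the representation.

For large $y>0$ the equation $F=-iy$ means $T=\zeta$, where $|\zeta|>1$ and $\zeta$ is close to $\alpha$. Since $|T|\le1$ on $\R$, the argument principle gives exactly $N$ solutions in $\Cp$. They lie near the points $\xi_r\in\overline{\Cp}$. Near such a point $1/F$, extended smoothly across $\R$ if necessary, is a diffeomorphism, and the only solution is $\xi_r-i\gamma_r/y+o(1/y)$. It lies in $\Cp$ exactly when $\xi_r\in\Cp$, or $\xi_r\in\R$ and $\gamma_r<0$. Each conjugate pair and each real point with $\gamma_r<0$ contributes one negative square, and the other points contribute none.
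\end{proof}

\begin{proof}[Proof of Theorem \ref{count}]
Write $\widehat F_\alpha=\Phi_\alpha(\widehat T)=-\sum s_jz^{-j-1}$ and $S_n=(s_{j+l})_{0\le j,l<n}$, so that
\[
\frac{\widehat F_\alpha(z)-\widehat F_\alpha(\zeta)}{z-\zeta}=\sum_{j,l\ge0}s_{j+l}z^{-j-1}\zeta^{-l-1}.
\]
For $\alpha=-1$ we have $\widehat F_{-1}=\sum c_jz^{-2j-1}$ and $S_n=-H_n(c)$. In general $\Phi_\alpha=A\Phi_{-1}/(1+B\Phi_{-1})$ with $A>0$ and $B\in\R$. Passing from $-1$ to $\alpha$ multiplies the kernel above by $A(1+B\widehat F_{-1}(z))^{-1}(1+B\widehat F_{-1}(\zeta))^{-1}$. So $S_n$ is always congruent to $-H_n(c)$, by a real triangular matrix. For the $\alpha$ of Lemma \ref{rep}, $s_j=\LL(k^j)$, and $\LL(P^2)$ has at most $N$ negative squares. Thus $\nu_n\le N$. Monotonicity holds because $H_n(c)$ is a principal submatrix of $H_{n+1}(c)$.

By \eqref{That}, system \eqref{sys} says that
\[
T_n(z)=\prod_{l=1}^n\frac{z+iz_l}{z-iz_l}\quad\text{satisfies}\quad T_n-\widehat T=O(z^{-2n-1}).
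\]
Equivalently, $F_n=\Phi_\alpha(T_n)$ satisfies $F_n-\widehat F_\alpha=O(z^{-2n-1})$. If $\det S_n\ne0$, exactly one rational function of degree at most $n$ has this property, namely the $n$-th diagonal Pad\'e approximant, and its degree is $n$. For $\alpha=-1$ it is real and odd, by uniqueness. Hence $T_n=\Phi_{-1}^{-1}(F_n)$ has degree $n$ and satisfies $T_n(\infty)=1$, $T_n(z)T_n(-z)=1$, and $|T_n|=1$ on $\R$. So it has the required product form, the $z_l$ are symmetric under conjugation, and $\Re z_l\ne0$.

Finally, apply Lemma \ref{rep} to $T_n$, with a suitable $\alpha$. Now $\sigma=0$ and $d=n$, while $H_n(c)$ is unchanged. Polynomials of degree less than $n$ take arbitrary values at $n$ points. Therefore $\nu_n$ equals the number of poles $iz_l$ in $\Cp$.
\end{proof}

\section{Predicting the amplitudes}

\subsection{The Christoffel function of the tail}

Let $\mu\ne0$ be an even absolutely continuous measure with finite moments, and let $\phi_j$ be its orthonormal polynomials. Put $K_n(z)=\sum_{j<n}|\phi_j(z)|^2$, and for $s>0$
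\[
\Lambda_n(s)=\Lambda_n(s,\mu)=\frac1{K_n(is)}=\min_{\deg P<n}\frac{\int|P|^2d\mu}{|P(is)|^2}.
\]
The polynomials $i^{-j}\phi_j(is)$ have nonnegative coefficients, so $\Lambda_n$ is nonincreasing in $s$.

The measure is \emph{determinate} if no other positive measure has the same moments. We use the following classical facts \cite{Akh}. If $\mu$ is determinate, then $K_n\to\infty$ everywhere in $\Cp$, and polynomials are dense in $L^2(\mu)$. Otherwise $K_n(z)$ is bounded in $n$ for every $z$. Carleman's condition $\sum(\int k^{2j}d\mu)^{-1/(2j)}=\infty$ implies determinacy. Krein's condition $\int(1+k^2)^{-1}\log\mu'\,dk>-\infty$ implies indeterminacy.

The next lemma is what makes our upper and lower bounds match. Its part (b) adapts the value distribution argument of Breimesser and Pearson \cite{BP} and Remling \cite{Rem}. The qualitative assertion about determinacy is known \cite{BD}.

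\begin{lemma}\label{chr}
Let $J\subset(0,\infty)$ be a compact interval.

\textup{(a)} The functions $\sqrt{\Lambda_n}$ are Lipschitz on $J$, uniformly in $n$.

\textup{(b)} Let $\mu$ be determinate and fix an integer $d\ge0$. Then $(1+k^2)^d\mu$ is determinate. For $s\in J$ and $n\ge d+2$ there is a real even polynomial $P$ of degree less than $n-d$ such that
\[
P(it)\ge1\quad(t\ge s),\qquad\int P^2(1+k^2)^d\,d\mu\le C\Lambda_n(s).
\]
\end{lemma}

\begin{proof}
Write $k\phi_j=b_{j+1}\phi_{j+1}+b_j\phi_{j-1}$ and $y_n=\phi_n/\phi_{n-1}$, and let
\[
\chi_j(z)=\int\frac{\phi_j(k)-\phi_j(z)}{k-z}\,d\mu(k).
\]
The Wronskian and Christoffel--Darboux identities read
\begin{gather*}
b_n(\chi_n\phi_{n-1}-\chi_{n-1}\phi_n)=1,\\
K_n(z)\Im z=b_n|\phi_{n-1}|^2\Im y_n,\qquad\sum_{j<n}\phi_j^2=b_n\phi_{n-1}^2y_n'.
\end{gather*}
By Gauss quadrature, $-\chi_j/\phi_j$ is the Stieltjes transform of a positive measure of mass at most $\mu(\R)$.

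(a) The function $G_n=(b_n\phi_n\phi_{n-1})^{-1}=\chi_n/\phi_n-\chi_{n-1}/\phi_{n-1}$ has no zeros in $\Cp$, and $|G_n|\le2\mu(\R)/\Im z$. Since $\Lambda_n(s)=s|G_n(is)|$, it suffices to apply Cauchy's estimate to $\sqrt{G_n}$.

(b) Split $K_n(is)=K_n^e(s)+K_n^o(s)$ according to the parity of $j$. We claim that
\begin{equation}\label{eo}
K_n^e(s)\asymp K_n^o(s),\qquad s\in J,\quad n\ge2.
\end{equation}
Otherwise, along some sequence $n\to\infty$, $s_n\to s$,
\[
\frac{s_n|y_n'(is_n)|}{\Im y_n(is_n)}=\frac{|K_n^e-K_n^o|}{K_n^e+K_n^o}\to1 .
\]
Put $\lambda_n=\Im y_n(is_n)$. The functions $y_n/\lambda_n$ map $\Cp$ into itself and $is_n$ to $i$. A subsequence converges to a function $y$ with $y(is)=i$. It attains equality in the Schwarz--Pick lemma, so $y$ is a M\"obius automorphism of $\Cp$.

Let $w(z)=\int(k-z)^{-1}d\mu$, and set
\[
Y_n(z,\zeta)=\frac{\chi_n+\zeta\phi_n}{\chi_{n-1}+\zeta\phi_{n-1}},\qquad f_n=Y_n(z,-i),\qquad g_n=-Y_n(z,w(z)).
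\]
Both $f_n$ and $g_n$ map $\Cp$ into itself. For $f_n$ this follows from $b_1f_1=z+i\mu(\R)$ and $b_{n+1}f_{n+1}=z-b_n/f_n$. The function $g_n/b_n$ is the Weyl function of the Jacobi matrix with its first $n$ rows and columns removed. Since $|\chi_{n-1}/\phi_{n-1}-i|\ge1$ in $\Cp$,
\[
|f_n-y_n|\le\frac1{b_n|\phi_{n-1}|^2}=\frac{\Im y_n}{K_n(z)\Im z}.
\]
So $f_n/\lambda_n\to y$ in $\Cp$. Put $\mathcal C(\zeta)=(\zeta-i)/(\zeta+i)$. The boundary values of $\mathcal C(f_n/\lambda_n)$ are bounded by $1$ and converge weakly in $L^2(dk/(1+k^2))$ to the unimodular function $\mathcal C(y)$. Hence they converge strongly. Along a subsequence, $f_n(k)/\lambda_n\to y(k)\in\R$ for almost every real $k$.

The set $\Sigma$ where $w(k+i0)$ exists and lies in $\Cp$ has positive measure. For real $k$, the map $Y_n(k,\cdot)/\lambda_n$ is a real M\"obius map, hence a hyperbolic isometry, of the lower half-plane onto $\Cp$. Therefore, for $k\in\Sigma$, the hyperbolic distance between $f_n(k)/\lambda_n$ and
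\[
-\overline{g_n(k)}/\lambda_n=Y_n\big(k,\overline{w(k+i0)}\big)/\lambda_n
\]
does not depend on $n$. It follows that $g_n/\lambda_n\to-y$ almost everywhere on $\Sigma$. A weak-$*$ limit point $G\in H^\infty(\Cp)$ of $\mathcal C(g_n/\lambda_n)$ then satisfies $G\,\mathcal C(y)=1$ on $\Sigma$, and thus in all of $\Cp$. This is impossible, since $\mathcal C(y(is))=0$. So \eqref{eo} holds.

Let $P_e(k)=\sum\phi_j(k)\overline{\phi_j(is)}/K_n^e(s)$, summed over even $j<n$, and define $P_o$ likewise. Both equal $1$ at $is$, and by \eqref{eo} their squared norms are at most $C\Lambda_n(s)$. The polynomial $P_e$ settles the case $d=0$. The sum $P_e+P_o$ vanishes at $-is$; dividing it by $k+is$ gives
\begin{equation}\label{shift}
\Lambda_{n-1}\big(s,(1+k^2)\mu\big)\le C\Lambda_n(s,\mu).
\end{equation}
In particular $(1+k^2)\mu$ is determinate. Iterate \eqref{shift} $d$ times, and apply the case $d=0$ to $(1+k^2)^d\mu$.
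\end{proof}

\subsection{Convergence of the roots}

From now on $\mu$ is the measure of the tail.

\begin{theorem}\label{conv}
Let $q$ have a tail and let $\mu$ be determinate. For all large $n$, $\det H_n(c)\ne0$ and $\nu_n=N$. The roots of \eqref{sys} in the right half-plane are real and distinct, $z_{1,n}>\dots>z_{N,n}$. Each $a_l$ lies strictly between $z_{l,n}$ and $z_{l,n+1}$, and
\[
|z_{l,n}-a_l|\le C\Lambda_n(a_l)\to0 .
\]
\end{theorem}

\begin{proof}
We use Lemma \ref{rep} and write $\|\cdot\|$ for the norm of $L^2(\sigma)$. Let $D(k)=\prod(k-\xi_r)$. Since $1-|T|^2\le4\pi\mu'$, we have $D^2\sigma\le C(1+k^2)^d\mu$. By Lemma \ref{chr}(b), polynomials are dense in $L^2((1+k^2)^{d+1}\mu)$, and hence in $L^2((1+k^2)D^2\sigma)$. Fix a small $\varepsilon>0$. Subtracting polynomial multiples of $D$ from Lagrange interpolation polynomials, we obtain polynomials $P_r$ with
\[
\gamma_rP_r(\xi_{r'})=\delta_{rr'},\qquad\|(1+|k|)P_r\|<\varepsilon .
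\]
Let $n$ exceed their degrees.

\emph{Solvability.} Let $Q\ne0$ be a real polynomial of degree at most $n$ with $\LL(QP)=0$ whenever $\deg P<n$. Taking $P=P_r$ gives
\begin{equation}\label{small}
|Q(\xi_r)|\le\varepsilon\,\|Q/(1+|k|)\|.
\end{equation}
If $\deg Q<n$, then $0=\LL(Q^2)\ge(1-C\varepsilon^2)\|Q\|^2>0$, which is absurd. So $\det S_n\ne0$, and $Q$ is the denominator of the Pad\'e approximant $F_n$. The usual remainder formula is
\[
F(z)-F_n(z)=\frac{\LL(e)}{Q(z)},\qquad e(k)=\frac{Q(k)}{k-z}.
\]

\emph{Error.} Let $U\subset\Cp$ be a union of small closed discs about the points $ia_l$, containing no $\xi_r$, and let $z\in U$. Orthogonality gives
\begin{equation}\label{repr}
\LL(eP)=P(z)\LL(e),\qquad\deg P\le n .
\end{equation}
If $\varepsilon$ is small enough, \eqref{small} and \eqref{repr} yield
\[
\tfrac12\|e\|^2\le\LL\Big(\frac{Q^2}{(k-z)(k-\bar z)}\Big)=\frac{\Im\LL(eQ)}{\Im z}\le C|Q(z)\LL(e)|.
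\]
In particular $Q(z)\LL(e)\ne0$. Next apply \eqref{repr} to $DP$, where $\deg P\le n-d$. The discrete part of $\LL$ drops out, so $|D(z)P(z)\LL(e)|\le\|e\|\,\|DP\|$. The two inequalities combine to
\[
|F(z)-F_n(z)|\le\frac{C}{|P(z)|^2}\int|P|^2(1+k^2)^d\,d\mu .
\]
Minimize over $P$. By Lemma \ref{chr}(b) and Dini's theorem, the minimum tends to zero uniformly on $U$, and at $z=ia_l$ it is at most $C\Lambda_n(a_l)$.

Hence $1/T_n\to1/T$ uniformly on $U$, and $|1/T_n(ia_l)|\le C\Lambda_n(a_l)$. The zeros $ia_l$ of $1/T$ are simple. By Hurwitz's theorem, $1/T_n$ has exactly one zero $iz_{l,n}$ near each of them, and $|z_{l,n}-a_l|\le C\Lambda_n(a_l)$. By Theorem \ref{count}, the $z_{l,n}$ are real, and there are no other roots in the right half-plane.

\emph{Bracketing.} Put $\Pi_n^\pm(s)=\prod(s\pm z_r)$, the product being over all $n$ roots, so that $T_n(is)=\Pi_n^+/\Pi_n^-$. For $\alpha=-1$, the monic denominator and the numerator of $F_n$ at $z=is$ are $i^n(\Pi_n^-+\Pi_n^+)/2$ and $i^{n+1}(\Pi_n^--\Pi_n^+)/2$. The three-term recurrence for Pad\'e approximants therefore gives, for large $n$,
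\[
\Pi^\pm_{n+1}=s\,\Pi^\pm_n+\beta_n\Pi^\pm_{n-1},\qquad\beta_n=\frac{\det H_{n+1}(c)\det H_{n-1}(c)}{(\det H_n(c))^2}.
\]
Here $\beta_n>0$, because $\det H_n(c)$ has sign $(-1)^{n-N}$.

Let $x_n=\Pi_n^-(a_l)$. The polynomial $\Pi^+_{n+1}\Pi^-_n-\Pi^-_{n+1}\Pi^+_n$ is a nonzero constant, since $0\not\equiv T_{n+1}-T_n=O(z^{-2n-1})$. So $x_n$ and $x_{n+1}$ do not both vanish. Suppose $x_nx_{n+1}\ge0$ for some large $n$. Then all $x_j$ with $j\ge n+2$ have one strict sign, and the recurrence gives $|\Pi_j^+(a_l)|\le C|x_j|$ for all these $j$. This contradicts $1/T_j(ia_l)\to0$. Thus $x_n$ alternates in sign. The factors of $x_n$ other than $a_l-z_{l,n}$ have a product of sign $(-1)^{l-1}$, so $a_l-z_{l,n}$ alternates as well.
\end{proof}

\subsection{The best possible accuracy}

Define the uncertainty of the $l$-th soliton parameter by
\[
\delta_{l,n}(q)=\sup\big\{|a_l(\tilde q)-a_l(q)|:\ p_j(\tilde q)=p_j(q),\ j=1,\dots,n\big\}.
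\]
Any rule that uses only $p_1,\dots,p_n$ has worst-case error at least $\delta_{l,n}/2$ on the data that share these values with $q$.

\begin{theorem}\label{best}
For every datum with a tail and every $l\le N$,
\[
\delta_{l,n}(q)\asymp\Lambda_n(a_l),\qquad n\ge2 .
\]
The lower bound persists if $\tilde q$ is required to lie in $C_c^\infty$ and to have exactly $N$ solitons.
\end{theorem}

\begin{proof}
Let $\eta(t)=\#\{r:a_r>t\}$, and mark the objects of a competitor with a tilde. For fixed $p_1,\dots,p_n$, formula \eqref{trace} gives
\begin{equation}\label{diff}
\tilde m_j-m_j=\int_0^\infty(it)^{2j}(\tilde\eta-\eta)\,dt,\qquad j<n .
\end{equation}

\emph{Lower bound.} Let $P=P_e+P_o$ be a real polynomial of degree less than $n$, split by parity. The value of the form $H_n(\tilde m)$ on its coefficients is
\[
\int P^2d\mu+\int_0^\infty\big(P_e(it)^2+P_o(it)^2\big)(\tilde\eta-\eta)\,dt .
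\]
Also $|P_e(it)|^2+|P_o(it)|^2\le\Lambda_n(t)^{-1}\int P^2d\mu$. By Theorem \ref{domain}, a finite set of distinct positive $\tilde a_r$ is realized by some $\tilde q\in C_c^\infty$ with the same $p_1,\dots,p_n$ as soon as
\begin{equation}\label{free}
\int_0^\infty\frac{|\tilde\eta-\eta|}{\Lambda_n(t)}\,dt<1 .
\end{equation}
Decreasing $a_l$ alone, we get $\delta_{l,n}\ge\min(\Lambda_n(a_l),a_l-a_{l+1})$. This suffices, since $\Lambda_n\le\mu(\R)$.

\emph{Upper bound.} We always have $\tilde a_l^3\le p_2$. This covers indeterminate $\mu$ and any bounded range of $n$. So let $\mu$ be determinate and $n$ large.

Let $E$ be a union of at most $N$ disjoint intervals $(\rho_r,\tau_r)\subset(0,a_1+1)$ such that, almost everywhere, $\tilde\eta\le\eta$ on $E$ and $\tilde\eta\ge\eta$ off $E$. Put $W(t)=\prod(t^2-\rho_r^2)(t^2-\tau_r^2)$; then $W\cdot(\tilde\eta-\eta)\ge0$. Take $P$ from Lemma \ref{chr}(b) with $d=2N+1$. The even polynomial $G(k)=k^2P(k)^2W(ik)$ is nonnegative on $\R$ and has degree at most $2n-2$. By \eqref{diff},
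\[
\int_0^\infty t^2P(it)^2W(t)(\tilde\eta-\eta)\,dt=\int G\,d\mu-\int G\,d\tilde\mu\le\int G\,d\mu .
\]
Consequently
\begin{equation}\label{key}
\int_s^\infty t^2|W(t)|\,|\tilde\eta-\eta|\,dt\le C\Lambda_n(s),
\end{equation}
with $C$ independent of $\tilde q$ and $E$, and locally uniform in $s>0$. Note that $|\tilde\eta-\eta|\ge1$ between $a_r$ and $\tilde a_r$, for every $r\ge1$.

First let $E$ be the union of the intervals $(\tilde a_r,a_r)$ with $\tilde a_r<a_r$. Suppose $|\tilde a_r-a_r|\ge2s$ for some $r\ge1$. Then the left side of \eqref{key} is at least the integral of $|t^2W|$ over an interval of length $s$. As $t^2W$ is monic of bounded degree, this is at least a positive constant depending only on $s$ and $N$. But $\Lambda_n(s)\to0$. Hence $\sup_r|\tilde a_r-a_r|\to0$ as $n\to\infty$, uniformly in $\tilde q$.

Now fix $\varepsilon\in(0,1)$ smaller than a quarter of each gap $a_r-a_{r+1}$, $r\le N$. For large $n$ all $|\tilde a_r-a_r|$ are less than $\varepsilon/2$. We may then take for $E$ the union of the intervals $(a_r-\varepsilon,a_r+\varepsilon)$ with $\tilde a_r<a_r$. For this choice, $t^2|W|\ge c$ between $a_l$ and $\tilde a_l$. Use \eqref{key} with $s=a_l-\sqrt{\Lambda_n(a_l)}$. By Lemma \ref{chr}(a), $\Lambda_n(s)\le C\Lambda_n(a_l)$, so
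\[
\min\big(|\tilde a_l-a_l|,\sqrt{\Lambda_n(a_l)}\big)\le C\Lambda_n(a_l).
\]
Since $\Lambda_n(a_l)\to0$, for large $n$ the minimum is its first entry.
\end{proof}

Thus the conserved quantities pin down one amplitude, in the sense that $\delta_{l,n}\to0$, exactly when they pin down all of them. In that case system \eqref{sys} is optimal up to a constant factor.

\subsection{Which data can be predicted}

Let $M_j>0$, with $M_0=1$ and $M_j/j!$ logarithmically convex. Denote by $C\{M\}$ the class of Schwartz data such that $\|q^{(j)}\|_{L^1}\le B^{j+1}M_j$ for some $B$ and all $j$.

\begin{theorem}\label{classes}
\textup{(a)} If $\sum M_j^{-1/j}=\infty$, then $\mu$ is determinate for every $q\in C\{M\}$ with a tail. Otherwise $C\{M\}$ contains two data with the same $p_j$ for all $j$ and with different numbers of solitons.

\textup{(b)} If $q$ has a tail and extends holomorphically to $|\Im x|<h$ with $\sup_{|y|<h}\|q(\cdot+iy)\|_{L^1}<\infty$, then Theorem \ref{conv} applies and
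\[
|z_{l,n}-a_l|\le Cn^{-8ha_l/\pi}.
\]

\textup{(c)} If $0\ne q\in C_c^\infty$, then $\mu$ is indeterminate. There is $\delta>0$ such that, for every $n$, every finite set $\tilde a_1>\tilde a_2>\dots>0$ with $\sum_r|\tilde a_r-a_r|<\delta$ is the set of soliton parameters of some $\tilde q\in C_c^\infty$ with the same $p_1,\dots,p_n$ as $q$.
\end{theorem}

\begin{proof}
Iteration of the Volterra equation for the Jost solution \cite{DT} gives, for real $k\ne0$,
\[
\frac RT=\sum_{r\ge1}\int_{x_1<\dots<x_r}\mathcal K_r(k,x)V(x_1)\cdots V(x_r)\,dx,\qquad|\mathcal K_r|\le|k|^{-r},
\]
with kernels independent of $V$. Translating $V$ by $y$ multiplies $R/T$ by $e^{\pm2iky}$. Differentiate $j$ times at $y=0$, and use the symmetry of the product in $x_1,\dots,x_r$:
\begin{equation}\label{born}
|2k|^j|R(k)|\le\sum_{r\ge1}\frac{|k|^{-r}}{r!}\Big\|\partial_y^j\prod_{l=1}^rV(x_l+y)\Big|_{y=0}\Big\|_{L^1(\R^r)}.
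\end{equation}
Note also that $\mu'\le C|R|^2$ for $|k|\ge1$.

(a) Logarithmic convexity gives $\prod M_{j_l}/j_l!\le M_j/j!$ when $\sum j_l=j$. By the Leibniz rule, the norm in \eqref{born} is at most $(2B)^{j+r}M_j$. Hence $|R|\le CB^jM_j|k|^{-j-1}$ for $|k|\ge1$, and $m_j\le C(1+B^{2j}M_j^2)$. If $\sum M_j^{-1/j}=\infty$, Carleman's condition follows.

If the series converges, the Denjoy--Carleman theorem provides a nonzero $\varphi\ge0$ in $C\{M\}$ supported in $(0,1)$. The data $\varepsilon\varphi(x)+\varepsilon\varphi(x-L)$, $L\ge1$, all have the same conserved quantities. For $L=1$ and small $\varepsilon>0$ there is at most one soliton, by the bound $N\le1+\int|xV|\,dx$ \cite{DT}. Each summand alone has a soliton, since its $p_1$ is positive. So for large $L$ the sum has at least two, by the min-max principle.

(b) By Cauchy's estimate, the norm in \eqref{born} is at most $j!\,h^{-j}C^r$. Taking $j=\lfloor2h|k|\rfloor$ gives $|R|\le Ce^{-2h|k|}$. Put $d\mu_h=\sech(4hk)\,dk$. The singularity of $\mu'$ at $0$ is at most logarithmic, so
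\begin{equation}\label{comp}
k^2\mu\le C(1+k^2)\mu_h .
\end{equation}
The orthonormal polynomials of $\sech(\pi x)\,dx$ are Meixner--Pollaczek polynomials, with generating function
\[
(1-iw)^{-1/2+ix}(1+iw)^{-1/2-ix};
\]
see \cite[\S9.7]{KLS}. By Darboux's method, at $x=i\tau$, $\tau>0$, the $j$-th one has modulus $\asymp j^{\tau-1/2}$. Rescaling gives $\Lambda_n(s,\mu_h)\asymp n^{-8hs/\pi}$. Using trial polynomials divisible by $k$, then \eqref{comp}, and then \eqref{shift} for $\mu_h$, we get
\[
\Lambda_n(s,\mu)\le C\Lambda_{n-1}\big(s,(1+k^2)\mu_h\big)\le Cn^{-8hs/\pi}.
\]

(c) Here $kR/T$ is a nonzero entire function of exponential type, bounded on $\R$. Its logarithmic integral therefore converges. Since $\mu'\ge c\min(1,|R/T|^2)$, Krein's condition holds. Put $\delta=\min(1,\inf_n\Lambda_n(a_1+1))>0$. As $\int|\tilde\eta-\eta|\,dt\le\sum|\tilde a_r-a_r|$, condition \eqref{free} holds for every $n$.
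\end{proof}

\section{Examples}

\subsection{Three conserved quantities}

We have $c_0=p_1$, $c_1=(p_1^3-p_2)/3$ and
\[
45(c_0c_2-c_1^2)=\Theta:=p_1^6-5p_1^3p_2+9p_1p_3-5p_2^2 .
\]
Up to normalization these are the first Adler--Moser polynomials \cite{AM}. By Theorem \ref{count}, if $p_1\ne0$, the number of solitons is at least the number of positive terms among
\[
p_1,\qquad p_1^3-p_2,\qquad p_1\Theta .
\]

\subsection{The datum $q=3\lambda(\lambda+1)\sech^2x$}\label{PT}

Let $\lambda>0$ be a noninteger. It is classical \cite[\S\S23, 25]{LL} that $N=\lceil\lambda\rceil$, $a_l=\lambda+1-l$ and $|R/T|^2=\sin^2\pi\lambda/\sinh^2\pi k$. With $p=\lambda(\lambda+1)/2$,
\[
p_1=p,\quad p_2=p^2,\quad p_3=\frac{4p^3-p^2}3,\quad\Theta=p^3(p-1)^2(p-3).
\]
Thus $\nu_3=\min(N,3)$, and the third soliton is detected exactly at its threshold $p=3$. The estimate in \eqref{alt} reads $N\ge\sqrt p$ and detects it only for $p>4$.

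For this datum $\mu\ge c\,\mu_{\pi/2}$, and \eqref{comp} holds with $h=\pi/2$. Hence $\Lambda_n(s)\asymp n^{-4s}$, and Theorem \ref{best} gives
\[
\delta_{l,n}(q)\asymp n^{-4a_l}.
\]
The hypothesis of Theorem \ref{classes}(b) holds for every $h<\pi/2$. So the constant $8/\pi$ in the bound $\delta_{l,n}=O(n^{-8ha_l/\pi})$ cannot be increased.

\subsection{A bounded datum with compact support}

This is the class considered in \cite{Sam}. Its higher conserved quantities may be undefined, and by Theorem \ref{classes}(c) they do not suffice even for smooth $q$. Smoothing removes both obstacles. For $q\ne0$ let $q_\varepsilon=e^{\varepsilon\partial_x^2}q$. This function decays faster than any exponential, so it is not a multisoliton. It satisfies the hypothesis of Theorem \ref{classes}(b) for every $h$. Since $q_\varepsilon\to q$ in $L^1$, the min-max principle gives $a_l(q_\varepsilon)\to a_l(q)$. Therefore
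\[
a_l(q)=\lim_{\varepsilon\to0}\ \lim_{n\to\infty}z_{l,n}(q_\varepsilon),\qquad l\le N,
\]
and the inner limit is approached faster than any power of $1/n$.

\section*{Conclusion}

The solitons compatible with $n$ conserved quantities of a smooth compactly supported datum are described by the positivity of one Hankel matrix. The inertia of a second Hankel matrix bounds their number from below. The remaining uncertainty in each amplitude is comparable to the Christoffel function of the tail. Whenever it tends to zero, the reflectionless system \eqref{sys}, solved in complex numbers, recovers the number of solitons and their amplitudes at the best possible rate.

The constants, and the index from which $\nu_n=N$, depend on the datum. In particular, by Theorem \ref{domain}, finitely many conserved quantities of a datum with a tail cannot certify that no further small soliton is present.

\begin{thebibliography}{99}

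\bibitem{AM} M. Adler, J. Moser, On a class of polynomials connected with the Korteweg--de Vries equation, Comm. Math. Phys. 61 (1978), 1--30.

\bibitem{Akh} N. I. Akhiezer, The Classical Moment Problem, Oliver and Boyd, 1965.

\bibitem{AKM} T. Aktosun, M. Klaus, C. van der Mee, On the number of bound states for the one-dimensional Schr\"odinger equation, J. Math. Phys. 39 (1998), 4249--4256.

\bibitem{ALS} N. Alberca, M. Lenzi, C. F. Sopuerta, Maximum entropy reconstruction of the black hole greybody factors from its Korteweg--de Vries integrals, arXiv:2611.21043.

\bibitem{BK} Yu. A. Berezin, V. I. Karpman, Nonlinear evolution of disturbances in plasmas and other dispersive media, Sov. Phys. JETP 24 (1967), 1049--1056.

\bibitem{BD} C. Berg, A. J. Dur\'an, The index of determinacy for measures and the $\ell^2$-norm of orthonormal polynomials, Trans. Amer. Math. Soc. 347 (1995), 2795--2811.

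\bibitem{BP} S. V. Breimesser, D. B. Pearson, Asymptotic value distribution for solutions of the Schr\"odinger equation, Math. Phys. Anal. Geom. 3 (2000), 385--403.

\bibitem{CC} D. V. Chudnovsky, G. V. Chudnovsky, Solution of the pulse width modulation problem using orthogonal polynomials and Korteweg--de Vries equations, Proc. Natl. Acad. Sci. USA 96 (1999), 12263--12268.

\bibitem{DT} P. Deift, E. Trubowitz, Inverse scattering on the line, Comm. Pure Appl. Math. 32 (1979), 121--251.

\bibitem{KS} V. I. Karpman, V. P. Sokolov, On solitons and the eigenvalues of the Schr\"odinger equation, Sov. Phys. JETP 27 (1968), 839--845.

\bibitem{KLS} R. Koekoek, P. A. Lesky, R. F. Swarttouw, Hypergeometric Orthogonal Polynomials and Their $q$-Analogues, Springer, 2010.

\bibitem{KL} M. G. Krein, H. Langer, On some extension problems which are closely connected with the theory of Hermitian operators in a space $\Pi_\kappa$. III, Beitr\"age Anal. 14 (1979), 25--40.

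\bibitem{LL} L. D. Landau, E. M. Lifshitz, Quantum Mechanics, 3rd ed., Pergamon, 1977.

\bibitem{Lau} T. Laurens, Multisolitons are the unique constrained minimizers of the KdV conserved quantities, arXiv:2206.09050.

\bibitem{LS} M. Lenzi, C. F. Sopuerta, Black hole greybody factors from Korteweg--de Vries integrals: computation, arXiv:2301.01096.

\bibitem{Lop} G. L\'opez Lagomasino, On the convergence of the Pad\'e approximants for meromorphic functions of Stieltjes type, Math. USSR-Sb. 39 (1981), 281--288.

\bibitem{Mar} V. A. Marchenko, Sturm--Liouville Operators and Applications, Birkh\"auser, 1986.

\bibitem{Rak} E. A. Rakhmanov, Convergence of diagonal Pad\'e approximants, Math. USSR-Sb. 33 (1977), 243--260.

\bibitem{Rem} C. Remling, The absolutely continuous spectrum of Jacobi matrices, Ann. of Math. 174 (2011), 125--171.

\bibitem{Sam} A. Samokhin, On connection between the splitting parameters of KdV initial datum and its conservation quantities, arXiv:2003.14041.

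\bibitem{Segur} H. Segur, The Korteweg--de Vries equation and water waves. Solutions of the equation. Part 1, J. Fluid Mech. 59 (1973), 721--736.

\bibitem{Tanaka} S. Tanaka, Korteweg--de Vries equation; asymptotic behavior of solutions, Publ. Res. Inst. Math. Sci. 10 (1975), 367--379.

\bibitem{ZF} V. E. Zakharov, L. D. Faddeev, Korteweg--de Vries equation: a completely integrable Hamiltonian system, Funct. Anal. Appl. 5 (1971), 280--287.

\end{thebibliography}

\end{document}
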